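\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{paralist}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sm}{\smallsetminus}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\pt}[1]{\textbf{\textit{#1.}}}

\theoremstyle{plain}
\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{lema}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{cor}[thm]{\textsc{Corollary}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\textsc{Definition}}
\newtheorem{ej}[thm]{\textsc{Example}}
\newtheorem{obs}[thm]{\textbf{Remark}}
\newenvironment{num}{\medskip\refstepcounter{thm}\noindent{\bf(\thethm)}}{\par}

\begin{document}

\title{Uniqueness of mixed Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
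\maketitle

\begin{abstract}
We characterize Deligne's mixed Hodge structures by their formal properties. Consider a filtration on the complex cohomology of pairs of complex algebraic varieties which is strictly functorial and multiplicative, places $H^1(\Gm)$ in positive degree, and satisfies Griffiths transversality when a divisor moves inside a fixed variety. We prove that it is the Hodge filtration or its complex conjugate. No holomorphy, purity, polarization or growth condition is assumed, and nothing is prescribed on smooth projective varieties. We also prove that the weight filtration and the rational structure are characterized, among functorial and multiplicative ones, by invariance under parallel transport and, for the former, the weight of $H^1(\Gm)$. Hence de Rham cohomology, with its products and its Gauss--Manin connection, determines mixed Hodge theory up to conjugation.
\begin{flushright}\small
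\textit{Mathematics Subject Classification:} 14C30 (Primary); 14D07, 14F25, 32S35 (Secondary)\\
keywords: mixed Hodge structure; Griffiths transversality; cohomological descent
\end{flushright}
\end{abstract}

\section*{Introduction}

The mixed Hodge structure of a complex variety is built in three stages. Harmonic forms give the Hodge decomposition of a smooth projective variety, logarithmic forms extend it to smooth varieties \cite{DeII}, and simplicial descent extends it to singular varieties and to pairs \cite{DeIII}.

The passage from smooth to singular varieties is known to leave no freedom. B.~Rodr\'iguez Gonz\'alez \cite{R} asked whether the simple functor that Deligne applies to cosimplicial mixed Hodge complexes is unique, and proved that it is, among those satisfying her descent axioms. Likewise, the results of \cite{GN} and \cite{GS} recover the weight filtration from smooth projective varieties. These statements take the theory of smooth varieties as given. Here we ask whether any freedom remains when nothing is given.

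Let $G$ assign a finite filtration to each group $H^n(X,Y;\C)$, where $X$ is a complex variety and $Y$ a closed subvariety. We consider the following axioms.
\begin{quote}
(F1) \textsc{Strictness}: Pullbacks and connecting maps are strictly compatible with $G$.\\
(F2) \textsc{Products}: The K\"unneth isomorphism is an isomorphism of filtered spaces.\\
(F3) \textsc{Transversality}: When normal crossing divisors move inside a fixed smooth projective variety, the spaces $G^p$ form $C^\infty$ subbundles and $\nabla_vG^p\subset G^{p-1}$.
\end{quote}
We call $G$ \textit{natural} if (F1) and (F2) hold, \textit{transversal} if (F3) holds, and \textit{flat} if moreover $\nabla_vG^p\subset G^p$. Our main result is the following.\\[0.15cm]
\noindent{\bf Theorem \ref{Hodge}} \textit{Let $G$ be a natural transversal filtration with $G^1H^1(\Gm)\neq0$. Then $G$ is Deligne's Hodge filtration $F$ or its complex conjugate $\overline F$.}\\[0.15cm]
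\indent The other two ingredients of a mixed Hodge structure are equally rigid.\\[0.15cm]
\noindent{\bf Theorem \ref{Weight}} \textit{Deligne's weight filtration is the only natural flat increasing filtration for which $H^1(\Gm)$ has weight $2$.}\\[0.15cm]
\noindent{\bf Theorem \ref{Rational}} \textit{Rational singular cohomology is the only $\Q$-structure on complex cohomology that is stable under pullbacks, connecting maps, products and parallel transport.}\\[0.15cm]
\indent Three features of these statements deserve mention.
\begin{compactitem}[-]
\item The axioms do not mention differential forms, and (F3) only involves real tangent vectors. That $G$ varies holomorphically or antiholomorphically is a conclusion.
\item Only divisors are moved. In particular, the Hodge structure of a rigid variety is determined although the variety admits no deformation.
\item No relation between the three ingredients is assumed. Opposedness and polarizability are conclusions as well.
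\end{compactitem}
\vspace{0.15cm}

The proof of theorem \ref{Hodge} has three steps. First, transversality forces every class of $G^nH^n$ to be given by integration of an $n$-form, not only on cycles but on all algebraic chains (proposition \ref{Forms}). This is the main point. Second, a computation on $\Gm^2$ shows that the form attached to $H^1(\Gm)$ is a multiple of $dz/z$ or of $d\bar z/\bar z$. Third, we show that products, pullbacks and derivatives of $dz/z$ generate the Hodge filtration of every pair. This gives $F\subset G$ up to conjugation, and duality gives equality.

The closest earlier result of this kind is the rigidity theorem for admissible variations of mixed Hodge structure, a consequence of the theorem of the fixed part \cite{SZ}. Such a variation is determined by its local system and one fibre. That theorem needs polarizations, conditions at infinity and a fibre to start from, and we have none of these. We borrow several known tools. They are the vanishing behind the basic lemma of Beilinson and Nori (see \cite{HM}), a simplicial form of Ayoub's algebraic singular cubes \cite{A}, Griffiths' calculus of pole orders \cite{Gr}, and Schnell's theorem on tube classes \cite{S}. The idea that differential forms are derivatives of symbols comes from the study of tangent spaces to Milnor $K$-theory (see \cite{GG}), and the link between transversality and polylogarithms is familiar from \cite{Go}. We take the underlying groups to be complex singular cohomology, equivalently de Rham cohomology, and do not treat abstract Weil cohomologies.

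Section 1 contains the axioms and examples showing that each is needed. In section 2 we use descent to reduce to normal crossing pairs. Section 3 constructs differential forms from a transversal filtration. The last three sections prove the three theorems.

\section*{Notations and preliminaries}

\begin{num}
A \textit{variety} is a reduced quasi-projective scheme over $\C$. A \textit{pair} $(X,Y)$ is a variety with a closed subvariety. Homology and cohomology are singular, with complex coefficients. We write snc for `simple normal crossing'. We use freely resolution of singularities, Bertini's theorem, and the following facts.
\begin{compactitem}[-]
\item \textit{Excision}: a proper map $f:X'\to X$ that is an isomorphism over $X\sm Y$ induces an isomorphism $H^n(X,Y)\cong H^n(X',f^{-1}Y)$.
\item \textit{Artin vanishing}: if $X$ is affine, then $H^n(X,Y)=0$ for $n>\dim X$.
\item \textit{Jouanolou's device} \cite{J}: every variety is the base of a bundle of affine spaces with affine total space.
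\end{compactitem}
\end{num}

\begin{num}\label{triples}
A \textit{triple} $(X;A,B)$ consists of a smooth projective variety $X$ of pure dimension and a reduced snc divisor $A+B$. We set $H^i(X;A,B)=H^i(X\sm A,B\sm A)$. A \textit{family} of triples over a smooth variety $S$ is a relative snc divisor $(A_s+B_s)_{s\in S}$ on $X\times S$. The groups $H^i(X;A_s,B_s)$ then form a flat bundle, with connection $\nabla$.

Suppose that $\dim X=n$ and that $B$ contains the support of an ample divisor. Then $X\sm B$ is affine, so Poincar\'e duality and Artin vanishing give $H^i(X;A,B)=0$ for $i<n$. Consequently, if $D$ is smooth and $A+B+D$ is snc, both maps
$$H^n(X;A,B)\to H^n(X;A+D,B),\qquad \delta:H^{n-1}(D;A\cap D,B\cap D)\to H^n(X;A,B+D)$$
are injective. We denote by $\partial_D$ the boundary map dual to $\delta$.
\end{num}

\begin{num}
On a complex manifold of dimension $n$, a \textit{special form} is a closed $C^\infty$ form of type $(n,0)+(0,n)$. A special form $\theta$ on $X\sm A$ vanishes on every smooth hypersurface, so it has a class in $H^n(X;A,B)$.

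A \textit{moving hypersurface} in $(X,A)$ is a family $(Y_s)$ of smooth divisors with $A+Y_s$ snc, together with a real tangent vector $v$ at a point of the parameter space. We write $Y$ for the divisor at that point, and also $v$ for the induced normal vector field along $Y$. If $A+B+Y$ is snc and $\gamma_s\in H_n(X;A,B+Y_s)$ is flat, Cartan's formula gives
\begin{equation}\label{Cartan}
v\int_{\gamma_s}\theta=\int_{\partial_Y\gamma}\iota_v\theta .
\end{equation}
Here $\iota_v\theta$ is a special form on $Y\sm A$.
\end{num}

\begin{num}\label{nerve}
Let $O\subset\C^n$ be a ball. Let $Y_0,\dots,Y_m$ be small perturbations of affine hyperplanes, any $n$ of which meet in a single point, lying in $O$. Every intersection of the $Y_i$ inside $O$ is empty or contractible. Hence $H_n(O,O\cap\bigcup Y_i)$ is the reduced homology in degree $n-1$ of the nerve of the $O\cap Y_i$.

Write $\Delta(Y_{i_0},\dots,Y_{i_n})$ for the class corresponding to the boundary of the simplex $[i_0,\dots,i_n]$. Geometrically it is the simplex bounded by these hypersurfaces. It is alternating in its arguments, it vanishes if they have a common point in $O$, and
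\begin{equation}\label{cocycle}
\textstyle\sum_{j=0}^{n+1}(-1)^j\Delta(Y_{i_0},\dots,\widehat{Y_{i_j}},\dots,Y_{i_{n+1}})=0 .
\end{equation}
Moreover $\partial_{Y_n}\cdots\partial_{Y_1}\Delta(Y_0,\dots,Y_n)=\epsilon_n[x]$, where $x$ is the point of $O\cap Y_1\cap\dots\cap Y_n$ and $\epsilon_n$ is a sign depending only on $n$.
\end{num}

\section{Natural filtrations}

\begin{defi}
A \textit{natural filtration} $G$ is a finite decreasing filtration on each $H^n(X,Y)$, subject to two axioms.
\begin{compactitem}
\item[$\mathbf{(F1)}$] Pullbacks along maps of pairs, and connecting maps $H^{n-1}(Y,Z)\to H^n(X,Y)$, are strict morphisms of filtered spaces.
\item[$\mathbf{(F2)}$] The K\"unneth map $H^*(X,Y)\otimes H^*(X',Y')\to H^*((X,Y)\times(X',Y'))$ is a filtered isomorphism.
\end{compactitem}
It is \textit{transversal} if it also satisfies the next one.
\begin{compactitem}
\item[$\mathbf{(F3)}$] In every family of triples the $G^p$ are $C^\infty$ subbundles, and $\nabla_vG^p\subset G^{p-1}$ for every real vector field $v$.
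\end{compactitem}
It is \textit{flat} if in every family of triples the $G^p$ are local subsystems. We apply the same terms to an increasing filtration $V$ by setting $G^p=V_{-p}$.
\end{defi}

By (F1), long exact sequences stay exact on each $G^p$. Also, the excision isomorphisms, the decomposition for a disjoint union and the suspension $H^n(X,Y)\cong H^{n+1}((X,Y)\times(\Af^1,\{0,1\}))$ are filtered isomorphisms. By (F2), cup products map $G^p\otimes G^q$ to $G^{p+q}$.

\begin{ej}
Deligne's filtrations $W$ and $F$ are natural \cite[8.2, 8.3]{DeIII}. The first is flat and the second is transversal \cite{SZ}. The complex conjugate of a natural transversal filtration is again one.
\end{ej}

\begin{obs} No hypothesis of theorem \ref{Hodge} can be dropped.\\
\textsc{I.} Put $G^pH^n=H^n$ for $p\le n$, and $0$ otherwise. Only the strictness of connecting maps fails.\\
\textsc{II.} Put $G^p=F^p$ for $p\le1$, and $0$ otherwise. Only (F2) fails.\\
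\textsc{III.} Let $\boldsymbol\delta$ be Deligne's operator measuring the failure of a mixed Hodge structure to split over $\R$ \cite[2.20]{CKS}. The filtrations $e^{t\boldsymbol\delta}F$, $t\in\C$, are natural and vary smoothly. They are pairwise distinct on $H^1(\Gm,\{1,2\})$. So smoothness alone is not enough.\\
\textsc{IV.} The filtration $G^p=W_{-p}$ is natural and transversal, but $G^1H^1(\Gm)=0$.
\end{obs}

We say that a filtered space \textit{has degree} $a$ if $G^a$ is the whole space and $G^{a+1}=0$. For increasing filtrations we say \textit{weight}.

\begin{lema}\label{degree}
Let $G$ be a natural filtration and $a$ the degree of the line $H^1(\Gm)$. Let $X$ be smooth and projective of pure dimension $d$.\\
\pt{i} $H^0$ of every pair has degree $0$.\\
\pt{ii} $H^{2d}(X)$ has degree $da$.\\
\pt{iii} The class of a smooth subvariety of $X$ of codimension $k$ lies in $G^{ka}$.
\end{lema}

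\begin{proof}
By (F2) the cohomology of a point has degree $0$, and every $H^0$ injects into that of a finite set. This proves \textit{i}.

The map $\Gm\times(\Af^1,\{0,1\})\to(\PP^1,\{0,\infty\})$, $(z,t)\mapsto[tz:1-t]$, is an isomorphism on $H^2$. Hence $H^2(\PP^1)$ has degree $a$, and so does $H^2(\PP^N)$. For connected $X$ there are finite surjections $X\to\PP^d\leftarrow(\PP^1)^d$, which proves \textit{ii}.

First Chern classes are differences of pullbacks from projective spaces, so they lie in $G^a$. By the splitting principle and strictness, the component $\mathrm{ch}_k$ of any Chern character lies in $G^{ka}$. Applied to the structure sheaf of the subvariety, this gives \textit{iii}.
\end{proof}

\section{Algebraic simplices and descent}

\begin{defi}
Let $\Delta^n\subset\R^n\subset\Af^n(\C)$ be the standard simplex. An \textit{algebraic $n$-simplex} in a variety $X$ is a map $c\circ\sigma:\Delta^n\to X(\C)$ of the following form. There is an affine variety $V$, \'etale over $\Af^n$, such that $\sigma:\Delta^n\to V(\C)$ is a continuous section and $c:V\to X$ is a morphism. We write $\partial V$ for the preimage of the $n+1$ hyperplanes spanned by the faces of $\Delta^n$.
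\end{defi}

The image of such a simplex lies in a subvariety of dimension $\le n$. Algebraic simplices are stable under composition with affine maps $\Delta^m\to\Delta^n$. They therefore span a subcomplex of the singular complex, stable under barycentric subdivision and its chain homotopy. The next lemma is a simplicial version of a result of Ayoub \cite{A}.

\begin{lema}\label{chains}
Every class in $H_n(X,Y)$ is represented by an algebraic chain in $X$ whose boundary is an algebraic chain in $Y$.
\end{lema}

\begin{proof}
Let $X$ be smooth. We claim that for every open $O\subset X(\C)$ the algebraic chains contained in $O$ compute $H_*(O)$.

Suppose first that $O$ lies in an affine open $X_0$, and that an \'etale map $X_0\to\Af^d$ identifies it with a convex set. Given an algebraic simplex in $O$, we may assume that $c$ maps $V$ to $X_0$. Its linear contraction to a point of $O$ is defined on $(V\times\Af^1)\times_{\Af^d}X_0$, which is affine and \'etale over $\Af^{n+1}$. So the prism operator preserves algebraic chains, and the claim holds for $O$. By subdivision, algebraic chains satisfy Mayer--Vietoris, and they commute with increasing unions. The claim follows for all open subsets of a chart, and then for all $O$.

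In general, choose smooth proper hypercoverings $Y_\bullet\to X_\bullet$ over $Y\to X$ \cite[6.2.8]{DeIII}. By cohomological descent \cite[5.3.5]{DeIII}, $H_*(X,Y)$ is the homology of the cone of their total singular complexes. By the claim we may use algebraic chains instead. Projecting to $X$ and $Y$ proves the lemma.
\end{proof}

\begin{defi}
A cohomology group $M$ is a \textit{geometric subquotient} of $N$ if it is obtained from $N$ by repeatedly passing to the source of an injective pullback, to the target of a surjective pullback, or across a suspension isomorphism.
\end{defi}

By strictness, an inclusion between two natural filtrations that holds on $N$ also holds on $M$.

\begin{prop}\label{reduction}
Every group $H^n(X,Y)$ is a geometric subquotient of a group of each of the following types.\\
\pt{i} $H^n(X';A,B)$, where $\dim X'=n$ and $B$ contains the support of an ample divisor.\\
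\pt{ii} $H^m(P;\emptyset,B)$, for some $m$ and some triple $(P;\emptyset,B)$.
\end{prop}

\begin{proof}
\textit{i.} By Jouanolou's device we may assume that $X$ is affine. By lemma \ref{chains} there is a closed subpair $(X_1,Y_1)$ with $\dim X_1\le n$ and $\dim Y_1<n$ such that $H^n(X,Y)\to H^n(X_1,Y_1)$ is injective. If $Y_2\supset Y_1$ has dimension $<n$, then $H^n(X_1,Y_2)\to H^n(X_1,Y_1)$ is surjective by Artin vanishing.

Choose $Y_2$ so that $X_1\sm Y_2$ is smooth of pure dimension $n$. Resolution gives a triple $(X';A,B)$ and a proper map $X'\sm A\to X_1$ which is an isomorphism over $X_1\sm Y_2$, and under which $B\sm A$ is the preimage of $Y_2$. Add a general very ample divisor to $B$, and its image to $Y_2$. Then apply excision.

\textit{ii.} By \textit{i} we may start from a triple $(X;A,B)$. We lower the number of components of $A$. Write $A=A'+D$ with $D$ irreducible. Let $P$ be the blow-up of $X\times\PP^1$ along $D\times0$, with exceptional divisor $E$ and projection $\pi:P\to X$. Let $X_0$ and $X_1$ be the strict transforms of $X\times0$ and $X\times1$. It suffices to show that the inclusion $(X\sm D)\times\Af^1\subset P$ induces a surjection
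$$H^{n+1}(P;\pi^{-1}A',\pi^{-1}B+X_0+X_1)\longrightarrow H^{n+1}\big((X\sm A,B\sm A)\times(\Af^1,\{0,1\})\big)\cong H^n(X;A,B).$$

Remove $A'$ and its preimage everywhere, and use cochains vanishing on $B$ and on its preimage. Let $u$ be an $n$-cocycle on $X\sm D$, and extend it to a cochain $\tilde u$ on $X$. Then $d\tilde u$ defines a class with supports in $D$. The divisor $X_0\cong X$ meets $E$ transversally along a section of $E\to D$. By the Thom isomorphism, restriction to $X_0$ therefore maps cohomology with supports in $E$ onto cohomology with supports in $D$. So, after changing the extension $\tilde u$, there is a cocycle $\varepsilon$ on $P$ which vanishes on $P\sm E$ and restricts to $d\tilde u$ on $X_0$. Now $(\varepsilon,\tilde u,0)$ is a cocycle in the cone of the restriction from $P$ to $X_0\sqcup X_1$. It maps to $(0,u,0)$, which is the suspension of $u$.
\end{proof}

\section{Transversality and differential forms}

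In this section $G$ is a natural transversal filtration.

\begin{num}\label{lift} \textbf{Canonical lifts}.\\
Suppose that $G^nH^{n-1}$ vanishes on all pairs. Let $U$ be affine and $Y\subset U$ closed of dimension $<n$. By Artin vanishing and strictness, the map $G^nH^n(U,Y)\to G^nH^n(U)$ is bijective. Thus each $\omega\in G^nH^n(U)$ has a \textit{canonical lift} $\omega_Y\in G^nH^n(U,Y)$. By uniqueness, canonical lifts are compatible with pullbacks.

For an algebraic $n$-simplex $c$ in $U$ we put $\omega(c)=\langle\omega_Y,c\rangle$, where $Y$ is any subvariety of dimension $<n$ containing the boundary of $c$. This number is additive under subdivision. If $B$ is a divisor on a compactification of $U$, we write $\omega_B$ for $\omega_{B\cap U}$.
\end{num}

\begin{prop}\label{Forms}
The following statements hold for every $n\ge0$.\\
\pt{i} $G^{n+1}H^n(X,Y)=0$ for every pair $(X,Y)$.\\
\pt{ii} Let $U$ be smooth and affine of pure dimension $n$, and let $\omega\in G^nH^n(U)$. There is a unique special form $\eta(\omega)$ on $U$ such that $\omega(c)=\int_c\eta(\omega)$ for every algebraic $n$-simplex $c$.\\
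\pt{iii} Suppose also that $n\ge2$, that $U=X\sm A$ for a triple $(X;A,\emptyset)$, and that $(Y,v)$ is a moving hypersurface. There is a class $\beta\in G^{n-1}H^{n-1}(Y\cap U)$ such that $\nabla_v\,\omega_{B+Y_s}=\delta\beta_B$ whenever $A+B+Y$ is snc. It satisfies $\eta(\beta)=\iota_v\eta(\omega)$ at every point where $v\neq0$.
\end{prop}

Uniqueness in \textit{ii} is clear, since a form is determined by its integrals over small linear simplices in \'etale charts. By lemma \ref{chains}, part \textit{ii} says that $\omega_B$ is the class of $\eta(\omega)$ in $H^n(X;A,B)$, for every triple with $X\sm A=U$.

\begin{proof}
We use induction on $n$, so that canonical lifts are available. The case $n=0$ follows from lemma \ref{degree}. For $n=1$, pair $\omega_{\{y_0,y\}}$ with a path from $y_0$ to $y$. The result is additive in the path, and by (F3) it is a smooth function of the endpoint $y\ne y_0$. Its differential is the form required in \textit{ii}. Steps 1 to 4 prove \textit{ii} and \textit{iii} for $n\geq2$, and step 5 proves \textit{i} for $n\geq1$.

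\medskip\noindent\textit{Step 1. The class $\beta$.} Choose $B$ containing an ample divisor, with $A+B+Y$ snc. The bundle $G^nH^n(X;A,B+Y_s)$ maps isomorphically to the constant bundle $G^nH^n(U)$, so $\omega_{B+Y_s}$ is a smooth section. Its derivative lies in $G^{n-1}$. It maps to zero in $H^n(X;A,B)$, because $\omega_B$ is constant. By (\ref{triples}) and strictness, it is the image under $\delta$ of a unique element of $G^{n-1}H^{n-1}(Y;A\cap Y,B\cap Y)$.

These elements are compatible with enlarging $B$. Any two choices $B,B'$ are linked by inclusions $B\subset B+H\supset H\subset B'+H\supset B'$, with $H$ general and very ample. So they are the canonical lifts of a single class $\beta$. By induction, for every $B$ with $A+B+Y$ snc and every flat $\gamma_s$,
\begin{equation}\label{derivative}
v\,\langle\omega_{B+Y_s},\gamma_s\rangle=\int_{\partial_Y\gamma}\eta(\beta).
\end{equation}

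\medskip\noindent\textit{Step 2. Construction of the form.} A \textit{frame} at $x\in U$ is an $n$-tuple of moving hypersurfaces $(Y_i,v_i)$ through $x$, with $A+\sum Y_i$ snc and $v_i(x)\neq0$. Let $w_i\in T_xU$ be the vector that is tangent to $Y_j$ for $j\ne i$ and has normal component $v_i(x)$ along $Y_i$. Then $(w_1,\dots,w_n)$ is a complex basis of $T_xU$. Every basis arises in this way, from general hypersurfaces of large degree with prescribed tangent spaces at $x$.

Choose a general hypersurface $Y_0$ passing so close to $x$ that (\ref{nerve}) applies in a small ball. Let $\beta_1$ be the class attached to $(Y_1,v_1)$. Applying (\ref{derivative}) once and (\ref{Cartan}) $n-1$ times, we get
\begin{equation}\label{Theta}
\Theta:=\eta(\beta_1)(w_2,\dots,w_n)=\epsilon_n\,v_n\cdots v_1\big\langle\omega_{Y_0+\dots+Y_n},\Delta(Y_0,\dots,Y_n)\big\rangle .
\end{equation}
The derivatives commute and $\Delta$ is alternating. Hence $\Theta$ is alternating under permutations of the frame.

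The middle term of (\ref{Theta}) is unchanged if one of $(Y_2,v_2),\dots,(Y_n,v_n)$ is replaced without changing the basis. By alternation the same holds for $(Y_1,v_1)$. Two frames with the same basis are connected by such replacements through a third, general one. So $\Theta$ is a function of the basis.

Replacing $w_1$ by $w_1+\lambda w_2$, with $\lambda\in\C$, can be done while keeping $(Y_1,v_1)$ and $w_2,\dots,w_n$. It therefore preserves $\Theta$. Transvections generate $SL_n(\C)$, so $\Theta$ depends only on the determinant of the basis. Finally, $\Theta(w_1,\lambda w_2,\dots,w_n)$ is $\R$-linear in $\lambda$. Hence $\Theta=a\det+b\,\overline{\det}$ for some $a,b\in\C$.

This defines a form $\eta$ of type $(n,0)+(0,n)$ on $U$. By construction, $\eta(\beta)=\iota_v\eta$ for every moving hypersurface, wherever $v\ne0$.

Take a frame made of pencils. Their parameters $z_1,\dots,z_n$ are local coordinates near $x$, and (\ref{Theta}) shows that $\eta=a\,dz+b\,d\bar z$ is smooth. For every $v\in\C$ the form $va\,dz_2\cdots dz_n+\bar vb\,d\bar z_2\cdots d\bar z_n$ is closed on each slice where $z_1$ is constant, since it is of the form $\eta(\beta)$. So $a$ is holomorphic and $b$ antiholomorphic in $z_2,\dots,z_n$. By symmetry the same holds in $z_1$. Thus $\eta$ is special.

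\medskip\noindent\textit{Step 3. Naturality.} Let $g:U'\to U$ be a morphism, where $U'$ is smooth, affine and connected of dimension $n$. Compactify $U'$ so that $g$ extends, and let $\eta'$ be the form attached to $g^*\omega$. We claim that $\eta'=g^*\eta$.

If $g$ is not dominant, then $g^*\omega=0$ by Artin vanishing, and $g^*\eta=0$ because of its type. If $g$ is dominant, general hyperplane sections $Y_0,\dots,Y_n$ pull back to divisors which are snc together with the boundary. Near a point where $g$ is \'etale, the simplex of (\ref{Theta}) in $U'$ maps to the one in $U$. So $\eta'=g^*\eta$ on a dense set, and hence everywhere. Taking $g$ to be the identity, we see that $\eta$ does not depend on the compactification.

\medskip\noindent\textit{Step 4. The form represents $\omega$.} By step 3 it suffices to prove that $\omega(\sigma)=\int_\sigma\eta$ when $U=V$ is \'etale over $\Af^n$ and $\sigma$ is a section over $\Delta^n$. Let $B_0,\dots,B_n$ be the hyperplanes of the faces, and use the same letters for their preimages in $V$. These need not move in any family of triples. We shall trade them for hypersurfaces that do.

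We first make some choices in $\C^n$. Take a general affine hyperplane $M$ and, for each $j$, a general hyperplane $M_j$ through the vertex opposite to $B_j$. Let $J$ be a set of $n-1$ indices different from $j$, and write $B_J=(B_i)_{i\in J}$. The pairs $(N,N')$ of hyperplanes such that any $n$ members of $(B_J,N,N')$ meet in a single point form a connected space. Choose a path in it from $(M,M_j)$ to $(M_j,M)$. Let $O$ be a ball containing all the intersection points that occur in these configurations.

The choices just made do not depend on $V$. Subdivide $\sigma$ finely, and identify each piece with $\Delta^n$ by an affine automorphism. We may then assume that $\sigma$ extends to a holomorphic section near $\overline O$, and we regard $O$ as a subset of $V$.

Choose a compactification $V=X\sm A$ such that $A+\sum B_i$ is snc and $A$ is the support of an ample divisor. A large multiple of this divisor defines a very ample system $|L|$ whose restriction to $V$ contains all the affine hyperplanes. Choose a general $Y\in|L|$ close to $M$. Choose $Y_j\in|L|$ close to $M_j$, and general among the members through the vertex opposite to $B_j$.

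For a tuple $T$ of $n+1$ hypersurfaces as in (\ref{nerve}), put
$$\xi(T)=\langle\omega_Z,\Delta(T)\rangle-\int_{\Delta(T)}\eta ,$$
where $Z$ is any divisor containing them. We must show that $\xi(B_0,\dots,B_n)=0$. By (\ref{cocycle}), this number is a signed sum of the numbers $\xi(B_0,\dots,\widehat{B_j},\dots,B_n,Y)$. Apply (\ref{cocycle}) again, adding $Y_j$. The term that omits $Y$ vanishes, because its members have a common point. So it suffices to show that each $\xi(B_J,Y,Y_j)$ is zero.

Consider the pairs $(Y',Y'')$ in a small connected neighbourhood in $|L|^2$ of the chosen path, such that $A+B_J+Y'+Y''$ is snc. They form the complement of a proper analytic subset, hence a connected set. This set contains $(Y,Y_j)$ and $(Y_j,Y)$. On it, $\xi(B_J,Y',Y'')$ is a smooth function. If $Y'$ moves with a general velocity $v$, then by (\ref{Cartan}) and (\ref{derivative}) the derivative of this function is an integral of $\eta(\beta)-\iota_v\eta$, which is zero. The same holds for $Y''$, so the function is constant. Therefore
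$$\xi(B_J,Y,Y_j)=\xi(B_J,Y_j,Y)=-\xi(B_J,Y,Y_j).$$
This proves \textit{ii} and \textit{iii}.

\medskip\noindent\textit{Step 5. Vanishing.} Suppose that the class $\omega$ of \textit{ii} lies in $G^{n+1}$. By strictness, so do its canonical lifts. Their derivatives then come from $G^nH^{n-1}=0$. Hence $\eta(\omega)=0$, and $\omega(c)=0$ for all $c$.

Now let $\omega\in G^{n+1}H^n(X,Y)$. We may assume that $X$ is affine. Let $\gamma=\sum m_i\,c_i\circ\sigma_i$ be an algebraic relative cycle, and let $Z$ be the Zariski closure of $\bigcup c_i(\partial V_i)$. By Artin vanishing and strictness, $\omega$ lifts to some $\tilde\omega\in G^{n+1}H^n(X,Y\cup Z)$. The class $c_i^*\tilde\omega\in H^n(V_i,\partial V_i)$ is the canonical lift of an element of $G^{n+1}H^n(V_i)$, so it vanishes on $\sigma_i$. Thus $\langle\omega,\gamma\rangle=0$, and $\omega=0$ by lemma \ref{chains}.
\end{proof}

\section{The Hodge filtration}

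\begin{thm}\label{Hodge}
Let $G$ be a natural transversal filtration with $G^1H^1(\Gm)\neq0$. Then $G=F$ or $G=\overline F$.
\end{thm}

We keep these hypotheses throughout the section. By proposition \ref{Forms} \textit{i}, $H^1(\Gm)$ has degree $1$.

\begin{lema}\label{log}
After replacing $G$ by $\overline G$ if necessary, there are classes $\lambda_N\in G^NH^N(\Gm^N)$, for all $N\geq1$, with $\eta(\lambda_N)=\dlog z_1\wedge\dots\wedge\dlog z_N$.
\end{lema}

\begin{proof}
Let $\ell$ be a generator of $H^1(\Gm)$. Translations fix $\ell$, so they fix $\eta(\ell)$. Hence $\eta(\ell)=a\,dz/z+b\,d\bar z/\bar z$ with constants $(a,b)\ne(0,0)$.

By (F2), an external product of canonical lifts of $\ell$ is a canonical lift of $\ell^{\times N}$. Evaluate it on a product of paths, and differentiate with respect to their endpoints. For vectors $v_i$ tangent to the $i$-th factor we obtain
$$\eta(\ell^{\times N})(v_1,\dots,v_N)=\pm\prod_i\eta(\ell)(v_i).$$
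For $N=2$, at the identity, the right side is $\pm(av_1+b\bar v_1)(av_2+b\bar v_2)$. The left side has no component of type $(1,1)$. Hence $ab=0$.

Conjugating $G$ interchanges the two cases. After rescaling $\ell$ we may thus assume that $\eta(\ell)=dz/z$. The formula above then determines the special form $\eta(\ell^{\times N})$, and we take $\lambda_N=\pm\ell^{\times N}$.
\end{proof}

From now on $G$ is normalized as in the lemma.

\begin{prop}\label{generation}
$F^p\subset G^p$ on every pair and for every $p$.
\end{prop}

\begin{proof}
By lemma \ref{degree} and proposition \ref{reduction} \textit{i}, it suffices to treat $H^n(X;A,B)$, where $n=\dim X\ge1$ and $B$ contains an ample divisor. By (\ref{triples}) we may add general very ample divisors to $A$.

We first enlarge $A$ so that $U=X\sm A$ is affine and $\Omega^1_X(\log A)$ is generated by logarithmic differentials of units on $U$. Choose a very ample $H$ such that $H+A_i$ is very ample for each component $A_i$ of $A$. Add $h^0(H)+n$ general members of $|H|$, and $n+1$ general members of each $|H+A_i|$. At most $n$ components pass through a given point $x$. So the added members of $|H|$ that miss $x$ span $|H|$, and the differentials of their ratios generate $\Omega^1_X$ at $x$. For the same reason, each component through $x$ has a local equation which is a unit on $U$.

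It follows that $K_X(A)$ is generated by finitely many forms $\theta=\dlog u_1\wedge\dots\wedge\dlog u_n$ with $u_i\in\mathcal O(U)^\times$. Let $h$ be the equation of an added member of $|H|$, and put $L=\mathcal O(mH)$ and $\mathcal E^k=\Omega^k_X(\log(A+B))(-B)$. By Serre vanishing we may take $m$ so large that, for all $j\ge1$,
\begin{compactitem}
\item[(a)] $H^i(X,\mathcal E^k\otimes L^j)=0$ for all $i>0$ and all $k$;
\item[(b)] $H^0(X,K_X(A)\otimes L^j)$ is spanned by the products $P_1\cdots P_j\,\theta$ with $P_i\in H^0(L)$.
\end{compactitem}
Let $S\subset H^0(L)$ be the open set of sections $f$ whose divisor $D_f$ is smooth, with $A+B+D_f$ snc. We claim that, for $f\in S$ and $j\geq1$,
\begin{equation}\label{poles}
\Big[\frac{P_1\cdots P_j}{f^{\,j}}\,\theta\Big]\in G^{\,n+1-j}H^n(X;A+D_f,B).
\end{equation}

Let $j=1$, and put $S'=\{s\in\Af^1: f+sP_1\in S\}$. The variety
$$\mathcal U=\{(y,s)\in U\times S':(f+sP_1)(y)\ne0\}$$
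is smooth and affine of dimension $n+1$. Consider $g=((f+sP_1)/h^m,u_1,\dots,u_n):\mathcal U\to\Gm^{n+1}$. Since $\theta$ has top degree on $U$,
$$\eta(g^*\lambda_{n+1})=g^*\eta(\lambda_{n+1})=ds\wedge\frac{P_1}{f+sP_1}\,\theta .$$
Blowing up $X\times\PP^1$ outside $X\times S'$ gives an snc compactification of $\mathcal U$. In it, $X\times\{s\}$ is a moving hypersurface with nowhere vanishing velocity. Proposition \ref{Forms} \textit{iii}, applied at $s=0$, provides $\beta\in G^nH^n(U\sm D_f)$ with $\eta(\beta)=P_1\theta/f$. Its canonical lift $\beta_B$ is the class in (\ref{poles}).

The derivative of the section (\ref{poles}) on $S$ in the direction $P_{j+1}$ is $-j\,[P_1\cdots P_{j+1}\theta/f^{j+1}]$. So (F3) proves the claim for all $j$.

It remains to see that, for $0\le p\le n$, these classes with $j=n+1-p$ span a space containing $F^p$. This is Griffiths' argument. The space $F^pH^n(X;A+D_f,B)$ is the image of the hypercohomology of $\Omega^{\ge p}_X(\log(A+B+D_f))(-B)$. This follows from \cite[3.2]{DeII}, applied to $X$ and to the intersections of components of $B$. The inclusion of this complex in the meromorphic complex $\mathcal E^\bullet(*D_f)$ factors through
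$$\mathcal E^p(D_f)\to\mathcal E^{p+1}(2D_f)\to\dots\to\mathcal E^n((n+1-p)D_f).$$
By (a), the $n$-th hypercohomology of the latter is a quotient of $H^0(K_X(A)((n+1-p)D_f))$. By (b) and (\ref{poles}), its image lies in $G^p$.

Since $F^0$ is everything and $F^{n+1}=0$, we have $F\subset G$ on $H^n(X;A+D_f,B)$. The same then holds on its subspace $H^n(X;A,B)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Hodge}]
Let $X$ be smooth, projective and connected of dimension $d$. By proposition \ref{generation} and lemma \ref{degree},
$$G^pH^n(X)\cup F^{d+1-p}H^{2d-n}(X)\subset G^{d+1}H^{2d}(X)=0 .$$
The annihilator of $F^{d+1-p}$ under Poincar\'e duality is $F^p$. Hence $G=F$ on smooth projective varieties.

Both filtrations are strict, so the quotients $G^p/F^p$ have long exact sequences and satisfy excision. By induction on the number of components of $B$, they vanish on every $H^m(P;\emptyset,B)$. Proposition \ref{reduction} \textit{ii} finishes the proof.
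\end{proof}

\begin{cor}
There are exactly three natural transversal filtrations with $G^0H^*=H^*$. They are $F$, $\overline F$, and the trivial filtration with $G^1=0$.
\end{cor}

\begin{proof}
If $G^1H^1(\Gm)\ne0$, apply the theorem. Otherwise $G^1H^{2d}(X)=0$ for $X$ smooth projective of dimension $d$, by lemma \ref{degree}. Poincar\'e duality gives $G^1H^*(X)=0$, and we pass to all pairs as above.
\end{proof}

\section{The weight filtration}

\begin{thm}\label{Weight}
Let $V$ be a natural flat increasing filtration for which $H^1(\Gm)$ has weight $2$. Then $V=W$.
\end{thm}

Let $X$ be smooth, projective and connected of dimension $n\ge1$, and let $Y$ be a smooth hyperplane section. A class in $H^n(X)$ is \textit{primitive} if its product with the hyperplane class is zero, or equivalently if it vanishes on $Y$. After a Veronese embedding we may assume that the vanishing cohomology of $Y$ is nonzero.

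In this situation Schnell's theorem \cite[Theorem 1]{S} states that $H_n(X)/H_n(Y)$ is spanned by \textit{tube classes}. These are the classes $g\Gamma-\Gamma$, where $g$ is a loop of smooth hyperplane sections, $\Gamma\in H_n(X,Y)$, and $g$ fixes $\partial\Gamma$. For the Lefschetz theory used below see \cite[Chapters 2 and 3]{V}.

\begin{lema}\label{primitive}
If $V_kH^n(X)$ contains a nonzero primitive class, then $k\ge n-1$.
\end{lema}

\begin{proof}
By strictness the class lifts to some $\tilde\omega\in V_kH^n(X,Y)$. It does not vanish on all tube classes, so $g\tilde\omega\ne\tilde\omega$ for some loop $g$. By flatness and strictness, $g\tilde\omega-\tilde\omega=\delta b$ for some $b\in V_kH^{n-1}(Y)$ that does not come from $X$.

Such a class $b$ pairs nontrivially with a vanishing cycle. By the Picard--Lefschetz formula and flatness, $V_k$ contains that vanishing cycle. All vanishing cycles are conjugate up to sign, so $V_k$ contains the whole vanishing cohomology. The cup product is nondegenerate there, and $H^{2n-2}(Y)$ has weight $2n-2$ by lemma \ref{degree}. Hence $2k\ge2n-2$.
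\end{proof}

The bound is off by one. Applying it to $X\times X$ removes the error.

\begin{prop}\label{pure}
If $X$ is smooth and projective, then $H^n(X)$ has weight $n$ for $V$.
\end{prop}

\begin{proof}
We use induction on $n$, starting from lemma \ref{degree} \textit{i}. We may assume that $X$ is connected. We may also assume that $\dim X=n$, because $H^n(X)$ injects into the cohomology of an $n$-dimensional linear section of $X\times\PP^n$.

Let $\omega\in V_{n-1}H^n(X)$. By induction, the product of $\omega|_Y$ with any class of $H^{n-2}(Y)$ lies in $V_{2n-3}H^{2n-2}(Y)=0$. So $\omega|_Y=0$, and $\omega$ is primitive. Then $\omega\times\omega\in V_{2n-2}H^{2n}(X\times X)$ is primitive too. It vanishes by lemma \ref{primitive}. Hence $V_{n-1}H^n(X)=0$.

The class of the diagonal lies in $V_{2n}$, by lemma \ref{degree}. By (F2) and what we have just proved, its component in $H^n(X)\otimes H^n(X)$ lies in $V_n\otimes V_n$. This component is a nondegenerate tensor, so $V_nH^n(X)=H^n(X)$.
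\end{proof}

\begin{proof}[Proof of theorem \ref{Weight}]
By proposition \ref{reduction} \textit{ii} it suffices to treat $H^m(P;\emptyset,B)$. Let $B_1,\dots,B_r$ be the components of $B$. Put $B_I=\bigcap_{i\in I}B_i$, with $B_\emptyset=P$. We realize the cubical diagram of the $B_I$ by the variety
$$Z=\{(x,t)\in P\times\Af^r:\ t_i=0\text{ unless }x\in B_i\}.$$
Let $Z^{-1}\subset Z$ be the locus where some $t_i$ equals $1$. The variety $Z$ deformation retracts onto $P$, and the locus where $t_i=1$ for all $i\in I$ deformation retracts onto $B_I$. By Mayer--Vietoris, the projection $(Z,Z^{-1})\to(P,B)$ is an isomorphism on cohomology.

For $k\ge0$, let $Z^k$ be the union of $Z^{-1}$ and the locus where at most $k$ of the $t_i$ are nonzero. Excision and suspension give
$$H^m(Z^k,Z^{k-1})\cong\bigoplus_{|I|=k}H^{m-k}(B_I).$$
This group has weight $m-k$, by proposition \ref{pure}. The long exact sequences now show that $V_{m-k-1}$ is zero on $H^m(Z^k,Z^{-1})$ and is everything on $H^m(Z,Z^k)$. Therefore, for $k\geq-1$,
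$$V_{m-k-1}H^m(Z,Z^{-1})=\ker\big(H^m(Z,Z^{-1})\to H^m(Z^k,Z^{-1})\big).$$
The right side does not depend on $V$, and $W$ satisfies the hypotheses of the theorem. So $V=W$.
\end{proof}

\section{The rational structure}

\begin{thm}\label{Rational}\mbox{}\\
\pt{i} The only family of linear automorphisms of the groups $H^n(X,Y)$ that commutes with pullbacks, connecting maps, external products and parallel transport in families of triples is the identity.\\
\pt{ii} The only family of $\Q$-structures on these groups that is stable under the same four operations is $H^n(X,Y;\Q)$.
\end{thm}

\begin{proof}
\textit{i.} Let $\varphi$ be such a family. It is the identity on $H^0$, and $G=\varphi(F)$ satisfies the hypotheses of theorem \ref{Hodge}. Let $\ell\in H^1(\Gm)$ be the class of $dz/z$. Then $\varphi$ maps the canonical lifts of $\ell$ for $F$ to those of $\varphi\ell$ for $G$. The derivatives of the former come from $H^0$, so $\varphi$ fixes them. Hence the form attached to $\varphi\ell$ by $G$ is $dz/z$. It follows that $\varphi\ell=\ell$ and that $G=F$.

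So $\varphi$ fixes the classes $\lambda_N$, their pullbacks, and the canonical lifts of these. It commutes with $\nabla$ and $\delta$. It therefore fixes the classes $\beta$ in the proof of proposition \ref{generation}, and then all the classes (\ref{poles}). For $j=n+1$ these span $H^n(X;A+D_f,B)$. Every cohomology group of positive degree is a geometric subquotient of a group of this form, so $\varphi$ is the identity.

\textit{ii.} Let $\tau$ be a field automorphism of $\C$. The given $\Q$-structure and the usual one each define a $\tau$-linear automorphism of cohomology. Their quotient satisfies the hypotheses of \textit{i}, so they coincide. A $\Q$-structure is the set of vectors fixed by all these automorphisms. Hence the two $\Q$-structures are equal.
\end{proof}

Theorems \ref{Hodge}, \ref{Weight} and \ref{Rational} together give the following answer to the question of the introduction.

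\begin{cor}
Suppose that the complex cohomology of pairs of complex varieties is endowed with a $\Q$-structure as in theorem \ref{Rational}, a natural flat increasing filtration and a natural transversal decreasing filtration. Suppose that $H^1(\Gm)$ has weight $2$ for the first filtration and degree $1$ for the second. Then these data are Deligne's mixed Hodge structures $(H_\Q,W,F)$, or their conjugates $(H_\Q,W,\overline F)$.
\end{cor}

\end{document}
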